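\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\Large
A Short Proof of Mironov's Theorem\\[1mm]
on Commutative Rings of Differential Operators
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In this article we give a short proof of Mironov's theorem~[1], which
represents the functions on a complete intersection in an abelian variety by
commuting matrix differential operators. Let $X^g$ be a principally polarized
abelian variety of dimension $g$. Let $Y$ be the divisor of a theta-function of
degree $s\geq1$, assumed smooth, and let $d_g$ be its $g$-fold
self-intersection number. Fix $0\leq k<g$. For $j=1,\dots,k$ let $Y_{a_j}$ be
the translate by $a_j\in X^g$ of $Y$, or of any smooth hypersurface linearly
equivalent to $Y$. Put
$$
Y^0=X^g,\qquad Y^j=Y_{a_1}\cap\dots\cap Y_{a_j},\qquad Q^k=Y^k\cap Y.
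$$
Throughout, the intersections $Y^{j-1}\cap Y_{a_j}$ and $Y^k\cap Y$ are
transversal, and $(a_1,\dots,a_k)$ is generic: it avoids a proper closed
algebraic subset, described in the proof of Lemma~2. The remaining assumptions
of~[1], such as $k<g-1$, will not be needed.

Write ${\cal A}_k$ for the ring of meromorphic functions on $Y^k$ that are
holomorphic outside $Q^k$. Write ${\rm Mat}(N,g-k)$ for the ring of
$(N\times N)$-matrix differential operators in $g-k$ variables with
coefficients analytic near~$0$.

\medskip
{\bf Theorem~1.} {\sl
Let $r\geq1$ and $N=rd_g$. There exists an injective ring homomorphism
$$
L_k:{\cal A}_k\rightarrow{\rm Mat}(N,g-k).
$$
The coefficients of all the commuting operators $L_k(\lambda)$ are analytic in
one and the same neighborhood of $0$. For every $z\in Y^k\setminus Q^k$ these
operators have $r$ linearly independent common eigenfunctions with the
eigenvalues $\lambda(z)$.
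}
\medskip

The eigenfunctions are expressed through vector theta-functions by formula~(7)
below. The substance of the theorem is that a certain module over the ring of
differential operators, the Baker--Akhiezer module, is free of rank $N$. We
prove this as Theorem~3, for all $r$ and $s$.

For $k=0$ the freeness is a theorem of Nakayashiki~[2,\,3], and the argument
in~[1] proceeds from that theorem by induction on $k$. Cho, Mironov, and
Nakayashiki~[4] pointed out that this argument is incomplete. They gave a proof
for $r=s=1$, with meromorphic germs as coefficients and after a linear change
of variables. Their proof also starts from Nakayashiki's theorem, and it
rebuilds a basis of the associated graded module at each passage from $Y^j$ to
$Y^{j+1}$.

The closest work in idea is Rothstein's freeness criterion~[5, Section~3] for
Fourier--Mukai transforms of rank one sheaves without intermediate cohomology.
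He maps the polar divisor onto a projective space by sections of its normal
bundle, and splits the direct image by Horrocks' theorem. We borrow from~[5]
the use of such sections and of a finite fiber of this map.

On $Y^k$, each of these approaches needs the vanishing of intermediate
cohomology. It is proved in [1, Lemma~2] and [4, Lemma~1] by a short induction
along $X^g\supset Y^1\supset\dots\supset Y^k$. Our observation is that this
induction gives the whole theorem if it is not stopped at $Y^k$. We cut further
by the theta-function and by its derivatives until only $d_g$ points remain,
choose a basis at these points by linear algebra, and lift it back. Lifting
generators through successive sections is a classical device of projective
geometry; compare Fujita's ladders~[6]. The final $d_g$ points play the part of
the point $\infty$ in Krichever's construction~[7], where an operator is found
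by cancelling leading terms at $\infty$ one after another.

Thus we use neither Nakayashiki's theorem, which is recovered as the case
$k=0$, nor Horrocks' theorem, nor the Fourier--Mukai transform. Apart from
basic properties of ample bundles, we quote only Bertini's theorem and the
cohomology of line bundles on an abelian variety.

The same basis yields Mironov's analog of the Kadomtsev--Petviashvili
hierarchy.

\medskip
{\bf Theorem~2.} {\sl
Let $k\geq1$. The operators $L_k(\lambda)$ admit a deformation in countably
many times $t_\alpha$, governed by time-dependent operators
$L_\alpha\in{\rm Mat}(N,g-k)$, such that
$$
[\partial_{t_\alpha}-L_\alpha,\partial_{t_\beta}-L_\beta]=0,\qquad
[\partial_{t_\alpha}-L_\alpha,L_k(\lambda)]=0.
$$
}

Section~2 collects what we need about vector theta-functions. In Section~3 we
construct a basis of the Baker--Akhiezer module and deduce Theorems~1 and~2.

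\section{Bundles of Vector Theta-Functions}

This section fixes the notation for the bundles used in~[1]. Their cohomology
is computed in Lemma~1.

Write $X^g={\mathbb C}^g/\Lambda$, where
$\Lambda={\mathbb Z}^g+\Omega{\mathbb Z}^g$, $\Omega^\top=\Omega$, and
${\rm Im}\,\Omega>0$. A theta-function of degree $s$ is an entire function that
is multiplied by
$$
\chi_m(z)=\exp(-s\pi i\langle m,\Omega m\rangle-2s\pi i\langle m,z\rangle)
$$
under the shift $z\mapsto z+\Omega m+m'$, $m,m'\in{\mathbb Z}^g$. Thus $Y$ and
$Y_{a_j}$ are the divisors of $\vartheta(z)$ and $\vartheta_j(z-a_j)$, where
$\vartheta$ and $\vartheta_j$ are theta-functions of degree $s$ and the points
$a_j$ are lifted to ${\mathbb C}^g$. The line bundle $[Y]$ has the multipliers
$\chi_m$ and is ample.

Fix any commuting invertible $(r\times r)$-matrices $A_1,\dots,A_g$ and put
$A^m=A_1^{m_1}\cdots A_g^{m_g}$. For $u\in{\mathbb C}^g$ and $n\in{\mathbb Z}$
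let $E_u(n)$ be the bundle of rank $r$ over $X^g$ whose sections are the
holomorphic vector-functions satisfying
\begin{equation}
F(z+\Omega m+m')=\chi_m(z)^n\exp(-2\pi i\langle m,u\rangle)A^mF(z).
\tag{1}
\end{equation}
A section over a submanifold of $X^g$ is such a function on its preimage in
${\mathbb C}^g$. Division by $\vartheta^n$ identifies $E_u(n)$ with the bundle
${\cal L}_u(nY)$ of~[1]. For $n\geq1$ the global sections of $E_0(n)$ are
called {\it vector theta-functions} of degree $sn$. Since
$$
\chi_m\Bigl(z+\frac u{sn}\Bigr)^n=\chi_m(z)^n\exp(-2\pi i\langle m,u\rangle),
$$
the global sections of $E_u(n)$, $n\geq1$, are exactly the functions
\begin{equation}
\theta\Bigl(z+\frac u{sn}\Bigr),\qquad\theta\in{\rm H}^0(X^g,E_0(n)).
\tag{2}
\end{equation}

Let $P_u$ be the line bundle with the multipliers
$\exp(-2\pi i\langle m,u\rangle)$. It lies in ${\rm Pic}^0(X^g)$ and is trivial
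only for $u\in\Lambda$. We use three standard facts [8, \S\S\,8,\,16]:

(a) a nontrivial bundle in ${\rm Pic}^0(X^g)$ has no cohomology;

(b) an ample line bundle $L$ has cohomology only in degree $0$, of dimension
$(L^g)/g!$;

(c) the inverse of an ample line bundle has cohomology only in degree $g$.

\medskip
{\bf Lemma~1.} {\sl
There is a union $\Sigma_0$ of finitely many cosets of $\Lambda$ such that for
$u\notin\Sigma_0$ and all $n\in{\mathbb Z}$
$$
{\rm H}^i(X^g,E_u(n))=0\quad(0<i<g),\qquad
\dim{\rm H}^0(X^g,E_u(n))=\frac N{g!}\max(n,0)^g.
$$
}

{\sc Proof.}
The matrices $A_j$ commute, so they are triangular in a common basis. Hence
$E_u(n)$ has a filtration by subbundles with the quotients
$P_{u-u_\nu}\otimes[nY]$, $\nu=1,\dots,r$, where the vectors $u_\nu$ depend only
on the diagonal entries. Put $\Sigma_0=\bigcup_\nu(u_\nu+\Lambda)$. Apply (a),
(b), or (c) to each quotient according as $n=0$, $n>0$, or $n<0$. The long
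exact cohomology sequences of the filtration give both assertions.
\hfill$\square$

\section{Construction of the Commuting Operators}

We first recall the Baker--Akhiezer module and state Theorem~3 on its freeness.
Lemma~2 extends the chain of the varieties $Y^j$ to a finite set. In Lemma~3 we
descend this chain, and in Lemma~4 we ascend it with a basis. The three
theorems then follow.

Put $q=g-k$ and fix $c\in{\mathbb C}^g$. A {\it family of level $n$} over $X^g$
or over $Y^k$ is a holomorphic vector-function $F(z,x)$ that, for each $x$ in a
neighborhood of $0\in{\mathbb C}^g$, is a section of $E_{c+x}(n)$ over that
variety. We call $F$ the {\it numerator} of the function
\begin{equation}
\psi(z,x)=\frac{F(z,x)}{\vartheta(z)^n}\,e(z,x),\qquad
e(z,x)=\exp\Bigl(-\sum_{j=1}^g\frac{x_j}s\,\partial_{z_j}\log\vartheta(z)\Bigr).
\tag{3}
\end{equation}
The {\it Baker--Akhiezer module} $M_c^k$ consists of the germs at $x=0$ of the
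functions~(3), where $F$ runs over the families over $Y^k$ of all levels
$n\geq1$.

The shift of $z$ by $\Omega m+m'$ multiplies $e$ by
$\exp(2\pi i\langle m,x\rangle)$. So condition~(1) on $F$ says that this shift
multiplies $\psi$ by $\exp(-2\pi i\langle m,c\rangle)A^m$. This factor does not
depend on $x$, and hence the condition survives differentiation in $x$. For
$v=(v^1,\dots,v^g)\in{\mathbb C}^g$ put
$$
D_v=\sum_jv^j\partial_{x_j},\qquad
\xi_v(z)=-\frac1s\sum_jv^j\partial_{z_j}\vartheta(z).
$$
If $\psi$ has the numerator $F$ of level $n$, then $\psi$ and $D_v\psi$ have the
numerators
\begin{equation}
\vartheta F\qquad\mbox{and}\qquad(\vartheta D_v+\xi_v)F
\tag{4}
\end{equation}
of level $n+1$. In particular, $M_c^k$ is stable under all $\partial_{x_j}$ and
is a module over
$$
{\cal D}_q={\cal O}[\partial_{x_1},\dots,\partial_{x_q}],
$$
where ${\cal O}$ is the ring of analytic germs at $0\in{\mathbb C}^g$. The
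variables $x_{q+1},\dots,x_g$ enter ${\cal D}_q$ as parameters.

\medskip
{\bf Theorem~3.} {\sl
For all $c$ outside finitely many cosets of $\Lambda$, the ${\cal D}_q$-module
$M_c^k$ has a basis of $N$ elements, whose numerators have level at most $g$.
}
\medskip

We begin with the chain of subvarieties. Differentiating the transformation law
of $\vartheta$ and setting $\vartheta=0$, we see that each $\xi_v$ restricts to
a section of $[Y]$ over $Y$. Given vectors $v_1,\dots,v_q$, put
$$
(f_1,\dots,f_{g+1})=\bigl(\vartheta_1(z-a_1),\dots,\vartheta_k(z-a_k),\
\vartheta,\ \xi_{v_1},\dots,\xi_{v_q}\bigr),
$$
$$
Z_j=\{z\in X^g:\ f_1(z)=\dots=f_j(z)=0\}.
$$
Thus $Z_j=Y^j$ for $j\leq k$, and $Z_{k+1}=Q^k$. Let
${\mathbb C}^q\subset{\mathbb C}^g$ be the span of the first $q$ coordinate
vectors.

\medskip
{\bf Lemma~2.} {\sl
There is a basis $v_1,\dots,v_q$ of ${\mathbb C}^q$ with the following
properties. For $1\leq j\leq g$ the set $Z_j$ is a smooth hypersurface in
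$Z_{j-1}$, along which $f_j|_{Z_{j-1}}$ vanishes to the first order. The
function $f_{g+1}$ has no zeros on the finite set $Z_g$.
}
\medskip

{\sc Proof.}
Let $B\subset Y$ be the set of common zeros of
$\partial_{z_1}\vartheta,\dots,\partial_{z_q}\vartheta$. As $Y$ is smooth, the
other $k$ partial derivatives have no common zero on $B$. They are sections of
an ample bundle, and $k$ such sections have a common zero on every projective
variety of dimension at least $k$. So $B$ is empty or $\dim B<k$. The tuples
$(z,a_1,\dots,a_k)$ with $z\in B$ and $\vartheta_j(z-a_j)=0$ for all $j$
therefore form a projective algebraic set of dimension less than
$k+k(g-1)=kg$. Its image in the space of the tuples $(a_1,\dots,a_k)$ is a
proper closed algebraic subset, and this is the subset that we exclude.

We now have $B\cap Q^k=\emptyset$. In other words, the sections $\xi_v$,
$v\in{\mathbb C}^q$, have no common zero on the manifold $Q^k$ of dimension
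$q-1$. By Bertini's theorem [9, III.10.9], a general member of a linear system
without base points on a complex projective manifold is a smooth reduced
divisor. Apply this successively on $Z_{k+1},\dots,Z_{g-1}$ to choose linearly
independent $v_1,\dots,v_{q-1}$, and complete them to a basis by $v_q$. A zero
of $\xi_{v_q}$ on $Z_g$ would lie in $B\cap Q^k$, so there is none. For
$j\leq k+1$ the assertion is our transversality assumption.
\hfill$\square$
\medskip

Put $b_j=sa_j$ for $j\leq k$ and $b_j=0$ for $j>k$. Then $f_j$ is a section of
$P_{-b_j}\otimes[Y]$ over $Z_{j-1}$. All these bundles have the same Chern class
as $[Y]$, so $Z_g$ consists of $d_g$ points. For $1\leq j\leq g$, Lemma~2 gives
the exact sequence of sheaves
\begin{equation}
0\rightarrow E_{u+b_j}(n-1)|_{Z_{j-1}}
\stackrel{f_j}{\longrightarrow}E_u(n)|_{Z_{j-1}}
\longrightarrow E_u(n)|_{Z_j}\rightarrow0.
\tag{5}
\end{equation}
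Let $V_j(u,n)={\rm H}^0(Z_j,E_u(n))$ for $j<g$, and let $V_g(u,n)$ be the space
of restrictions to $Z_g$ of the elements of $V_{g-1}(u,n)$. Put
$\Sigma_j=\Sigma_{j-1}\cup(\Sigma_{j-1}-b_j)$. The set $\Sigma=\Sigma_g$ is a
union of finitely many cosets of $\Lambda$.

\medskip
{\bf Lemma~3.} {\sl
For $u\notin\Sigma$, $n\in{\mathbb Z}$, and $1\leq j\leq g$ the sequence
\begin{equation}
0\rightarrow V_{j-1}(u+b_j,n-1)\stackrel{f_j}{\longrightarrow}
V_{j-1}(u,n)\longrightarrow V_j(u,n)\rightarrow0
\tag{6}
\end{equation}
is exact, and its terms vanish if $n\leq0$. The number $h(n)=\dim V_g(u,n)$ does
not depend on $u\notin\Sigma$, and $h(n)=N$ for $n\geq g$.
}
\medskip

{\sc Proof.}
We claim that
$$
{\rm H}^i(Z_j,E_u(n))=0,\qquad 0<i<g-j,\quad u\notin\Sigma_j,\quad
n\in{\mathbb Z}.
$$
For $j=0$ this is Lemma~1. For $j>0$ the cohomology sequence of~(5) places this
group between ${\rm H}^i(Z_{j-1},E_u(n))$ and
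${\rm H}^{i+1}(Z_{j-1},E_{u+b_j}(n-1))$, and both vanish by induction.

In particular, if $j<g$ and $u\notin\Sigma_j$, the first sheaf in~(5) has no
${\rm H}^1$, and so (6) is exact. For $j=g$ it is exact by the definition of
$V_g$. By induction on $j$, for $u\notin\Sigma_j$ the dimension of $V_j(u,n)$ is
the $j$th backward difference in $n$ of $N\max(n,0)^g/g!$. This is $0$ for
$n\leq0$, and it is $N$ for $j=g$ and $n\geq g$.
\hfill$\square$
\medskip

We now choose the basis. Let $c\notin\Sigma$. By~(4), the commuting operators
$$
\Delta_0=\vartheta,\qquad
\Delta_l=\vartheta D_{v_l}+\xi_{v_l}\quad(1\leq l\leq q)
$$
take families of level $n$ to families of level $n+1$. They involve no
differentiation in $z$, and $\vartheta$ vanishes on $Z_{k+1}$. Hence, for
$0\leq l\leq q$,
\begin{center}
{\it over $Z_{k+l}$ the operator $\Delta_l$ is multiplication by $f_{k+l+1}$.}
\end{center}

Lift the points of $Z_g$ to $p_1,\dots,p_{d_g}\in{\mathbb C}^g$. To a section
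$F$ of $E_u(n)$ assign the vector
$$
{\rm ev}_nF=\biggl(\frac{F(p_1)}{f_{g+1}(p_1)^n},\dots,
\frac{F(p_{d_g})}{f_{g+1}(p_{d_g})^n}\biggr)\in({\mathbb C}^r)^{d_g}
={\mathbb C}^N.
$$
Let $W_n$ be the image of ${\rm H}^0(X^g,E_c(n))$ under ${\rm ev}_n$. The
restriction maps in~(6) are onto, so $\dim W_n=h(n)$. By~(2), every global
section of $E_c(n)$, $n\geq1$, is the value at $x=0$ of a family $F$ over $X^g$,
and ${\rm ev}_{n+1}\Delta_qF={\rm ev}_nF$. Therefore
$$
0=W_0\subset W_1\subset\dots\subset W_g={\mathbb C}^N.
$$
Take a basis $w_1,\dots,w_N$ adapted to this flag: there are integers
$1\leq n_i\leq g$ such that the $w_i$ with $n_i\leq n$ form a basis of $W_n$.
By~(2) there are vector theta-functions $\theta_i$ of degree $sn_i$ for which
the families
$$
F_i(z,x)=\theta_i\Bigl(z+\frac{c+x}{sn_i}\Bigr)
$$
satisfy ${\rm ev}_{n_i}F_i(\cdot,0)=w_i$. Let $U$ be the set of those
$x\in{\mathbb C}^g$ for which $c+x\notin\Sigma$ and the $N$ vectors
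${\rm ev}_{n_i}F_i(\cdot,x)$ are linearly independent. It is an open
neighborhood of~$0$.

\medskip
{\bf Lemma~4.} {\sl
Let $x\in U$, $0\leq l\leq q$, and $n\in{\mathbb Z}$. The families
$$
\Delta_l^{\gamma_l}\cdots\Delta_q^{\gamma_q}F_i,\qquad
\gamma_l,\dots,\gamma_q\geq0,\quad\gamma_l+\dots+\gamma_q+n_i=n,
$$
evaluated at $x$ and restricted to $Z_{k+l}$, form a basis of $V_{k+l}(c+x,n)$.
}
\medskip

{\sc Proof.}
For $l=q$ the list has $h(n)=\dim V_g(c+x,n)$ members. The map ${\rm ev}_n$
takes them to the independent vectors ${\rm ev}_{n_i}F_i(\cdot,x)$,
$n_i\leq n$. So they form a basis.

For $l<q$ we use descending induction on $l$ and, for fixed $l$, induction
on~$n$. If $n\leq0$, the list is empty and the space is zero. If $n>0$, consider
(6) with $j=k+l+1$, where $b_j=0$. Over $Z_{k+l}$, the members with
$\gamma_l>0$ are $f_j$ times the members of the list for $(l,n-1)$, so they form
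a basis of the kernel of the restriction map. The members with $\gamma_l=0$ make
up the list for $(l+1,n)$, so they restrict to a basis of its image.
\hfill$\square$
\medskip

{\sc Proof of Theorem~3.}
We show that the functions
\begin{equation}
\phi_i(z,x)=\frac{\theta_i\bigl(z+\frac{c+x}{sn_i}\bigr)}{\vartheta(z)^{n_i}}
\,e(z,x),\qquad i=1,\dots,N,
\tag{7}
\end{equation}
restricted to $Y^k$, form a basis. Since $v_1,\dots,v_q$ is a basis of
${\mathbb C}^q$, the monomials
$D^\gamma=D_{v_1}^{\gamma_1}\cdots D_{v_q}^{\gamma_q}$ form a basis of
${\cal D}_q$ over ${\cal O}$. By~(4), the numerators of level $n$ of the
functions $D^\gamma\phi_i$ with $|\gamma|+n_i\leq n$ are exactly the families
listed in Lemma~4 for $l=0$. Consequently, if $\psi\in M_c^k$ has a numerator
$F$ of level $n$, then at every $x\in U$ where $F$ is defined there is a unique
expansion
$$
\psi=\sum_{|\gamma|+n_i\leq n}C_{\gamma,i}(x)\,D^\gamma\phi_i,\qquad
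C_{\gamma,i}(x)\in{\mathbb C}.
$$

The coefficients are analytic near any such point $x_0$. Indeed, the numerators
of the $D^\gamma\phi_i$ at $x_0$ are linearly independent functions of $z$. So
we can choose equally many functionals of the form ``the value of one component
at one point'' whose determinant on these numerators is nonzero at $x_0$.
Cramer's rule then expresses $C_{\gamma,i}(x)$ analytically near $x_0$.

The existence of the expansions shows that the $\phi_i$ generate $M_c^k$. Their
uniqueness for every $n$ shows that the $\phi_i$ satisfy no relation over
${\cal D}_q$.
\hfill$\square$
\medskip

{\sc Proof of Theorem~1.}
Let $\Phi$ be the $(N\times r)$-matrix with the rows $\phi_i^\top$. If
$\lambda\in{\cal A}_k$, then for large $n$ the product $\lambda\vartheta^n$ is a
holomorphic section of $[nY]$ over $Y^k$. Hence $\lambda\phi_i\in M_c^k$, with a
numerator defined for all $x$. By Theorem~3 and its proof, exactly one matrix
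$L_k(\lambda)$ over ${\cal D}_q$ satisfies
\begin{equation}
L_k(\lambda)\Phi=\lambda\Phi,
\tag{8}
\end{equation}
and its coefficients are analytic in $U$. The functions in ${\cal A}_k$ do not
depend on $x$, so $L_k(\lambda)L_k(\lambda')\Phi=\lambda\lambda'\Phi$. By
uniqueness, $L_k$ is a ring homomorphism. Setting $x_{q+1}=\dots=x_g=0$, we
obtain a homomorphism into ${\rm Mat}(N,g-k)$ for which (8) still holds.

Let $z_0\in{\mathbb C}^g$ lie over a point of $Y^k\setminus Q^k$. The $r$
columns of $\Phi(z_0,x)$, $x\in{\mathbb C}^q$, are common eigenfunctions; we
check that they are independent. Suppose that $w\in{\mathbb C}^r$ and
$\Phi(z_0,x)w=0$ for all small $x\in{\mathbb C}^q$. Then
$\langle D^\gamma\phi_i(z_0,0),w\rangle=0$ for all $\gamma$ and $i$. By Lemma~4,
$\langle F(z_0),w\rangle=0$ for every $F\in V_k(c,n)$ and every $n$. Since $[Y]$
is ample, $E_c(n)$ is generated by its global sections for large $n$. Hence
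$w=0$.

In particular, $\Phi(z_0,\cdot)\neq0$ on ${\mathbb C}^q$. So $L_k(\lambda)=0$
forces $\lambda(z_0)=0$ for every $z_0$, and $L_k$ is injective.
\hfill$\square$
\medskip

Now restore the parameters $x_{q+1},\dots,x_g$. By Theorem~3, the equalities
$T_j\Phi=\partial_{x_{q+j}}\Phi$, $1\leq j\leq k$, define matrices $T_j$ over
${\cal D}_q$.

\medskip
{\bf Corollary.} {\sl
The operators $\partial_{x_{q+j}}-T_j$, $1\leq j\leq k$, and $L_k(\lambda)$,
$\lambda\in{\cal A}_k$, all commute with one another.
}
\medskip

Indeed, the commutator of any two of them is a matrix over ${\cal D}_q$ that
annihilates $\Phi$, and such a matrix is zero by Theorem~3.

\medskip
{\sc Proof of Theorem~2.}
For a multi-index $\mu$ with $|\mu|\geq2$, the function
$\lambda_\mu=-\frac1s\partial_z^\mu\log\vartheta$ is $\Lambda$-periodic, so it
restricts to an element of ${\cal A}_k$. Introduce a time $t_\alpha$ for each
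pair $\alpha=(j,\mu)$ with $1\leq j\leq k$; only finitely many times are nonzero
at once. Put
$$
L_{(j,\mu)}=T_j+L_k(\lambda_\mu),\qquad x_{q+j}=\sum_\mu t_{(j,\mu)}.
$$
The derivation $\partial_{t_{(j,\mu)}}$ acts on all coefficients as
$\partial_{x_{q+j}}$, so the required equations follow from the Corollary. The
function $\Psi=\Phi\exp\bigl(\sum t_{(j,\mu)}\lambda_\mu\bigr)$ satisfies
$\partial_{t_\alpha}\Psi=L_\alpha\Psi$, which identifies the $L_\alpha$ with the
operators of the hierarchy in~[1].
\hfill$\square$
\medskip

The genericity of $(a_1,\dots,a_k)$ served only to place $v_1,\dots,v_q$ in the
coordinate subspace ${\mathbb C}^q$. The sections $\xi_v$ with
$v\in{\mathbb C}^g$ have no common zero on the smooth divisor $Y$. So for
arbitrary $a_j$ satisfying the transversality assumption, general vectors
$v_1,\dots,v_q\in{\mathbb C}^g$ have the properties listed in Lemma~2.
Theorems~1 and~3 therefore hold for all such $a_j$ after a linear change of the
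variables~$x$.

\bigskip
{\bf References.}
\medskip

[1] Mironov~A.~E. Commutative rings of differential operators corresponding to
multidimensional algebraic varieties. arXiv:math-ph/0211006 (2002).

[2] Nakayashiki~A. Structure of Baker--Akhiezer modules of principally
polarized abelian varieties, commuting partial differential operators and
associated integrable systems. Duke Math.~J., Vol.~62 (1991), N.~2, 315--358.

[3] Nakayashiki~A. Commuting partial differential operators and vector bundles
over abelian varieties. Amer.~J. Math., Vol.~116 (1994), 65--100.

[4] Cho~K., Mironov~A., Nakayashiki~A. Baker--Akhiezer modules on the
intersections of shifted theta divisors. Publ. Res. Inst. Math. Sci., Vol.~47
(2011), N.~2, 553--567; arXiv:1004.4051.

[5] Rothstein~M. Dynamics of the Krichever construction in several variables.
J.~Reine Angew. Math., Vol.~572 (2004); arXiv:math/0201066.

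[6] Fujita~T. Classification Theories of Polarized Varieties. Cambridge
University Press, 1990.

[7] Krichever~I.~M. Methods of algebraic geometry in the theory of non-linear
equations. Russian Math. Surveys, Vol.~32 (1977), N.~6, 185--213.

[8] Mumford~D. Abelian Varieties. Oxford University Press, 1970.

[9] Hartshorne~R. Algebraic Geometry. Springer, 1977.

\end{document}
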